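\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Pair correlations of the classical normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical normal numbers are obtained by concatenating the integers, the primes, or the values of a polynomial or of a power function. We study which of them have Poissonian pair correlations under multiplication by the base~$b$. For $1<c<1+10^{-7}$ we prove that the concatenation of the numbers $\lfloor n^c\rfloor$ has Poissonian pair correlations if and only if no positive integer power of $b^{1/c}$ is rational. The condition is necessary for every $c>1$, which rules out the concatenation of the squares. For the concatenation of the primes we prove that the pair correlation of the first $N$ points is unbounded, with maximal order exactly $\log\log\log N$, and that this number is not $\lambda$-Poisson generic for any~$\lambda$. Finally, we show that the Champernowne number has weak Poissonian pair correlations with every exponent less than~$1$, which answers a question of Pirsic and Stockinger.
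\end{abstract}

\section{Introduction and Statement of Results}

A sequence of points on the circle has \emph{Poissonian pair correlations} if pairs of points at distance comparable to the mean spacing are as frequent as they are for independent uniform points. Rudnick and Zaharescu~\cite{RZ} proved this property for almost all dilates of a lacunary integer sequence. In particular, it holds for the orbit of almost every real number under multiplication by an integer $b\geq2$. It implies uniform distribution~\cite{ALP,GL}, so for these orbits it is a strengthening of normality to base~$b$. Our subject is whether the classical normal numbers have it.

Throughout, the base $b\geq 2$ is fixed. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $e(x)=e^{2\pi ix}$. Given a real number $\xi$, let $x_i=b^{i-1}\xi\bmod 1$ be the point whose expansion starts at the $i$-th digit of $\xi$, and put
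\[
C_N(\sigma)=\#\{(i,i'):1\leq i,i'\leq N,\ i\neq i',\ \|x_i-x_{i'}\|\leq\sigma\},
\qquad R_N(s)=\frac{C_N(s/N)}{N}.
\]

\begin{definition}
The number $\xi$ has Poissonian pair correlations in base $b$ if
$\lim_{N\to\infty}R_N(s)=2s$ for every $s>0$.
\end{definition}

For positive integers $a_1,a_2,\ldots$ we write $0.a_1a_2\ldots$ for the real number whose base-$b$ expansion is the concatenation of their base-$b$ expansions. This number is normal when $a_n=n$ (Champernowne~\cite{Ch}), when $a_n=n^2$ (Besicovitch~\cite{Bes}), when $a_n$ is the $n$-th prime (Copeland and Erd\H os~\cite{CE}), when $a_n$ is a non-constant polynomial in~$n$ (Davenport and Erd\H os~\cite{DE}), and when $a_n=\lfloor n^c\rfloor$ (Nakai and Shiokawa~\cite{NS}).

Pirsic and Stockinger~\cite{PS} proved that the Champernowne number does not have Poissonian pair correlations. As far as we know, this is the only one of these numbers for which the question has been decided in the literature. There are also negative results for Stoneham numbers and infinite de Bruijn words~\cite{LSneg}, and for Levin's number of small discrepancy~\cite{BCM}. Positive results are known for explicit sequences of other kinds, such as $\sqrt n$ with the squares removed~\cite{EMV}, $\alpha n^\theta$ with small $\theta$~\cite{LST}, rotations along rough numbers~\cite{Hauke} and $\alpha n+\beta\log n$~\cite{Yesha}. None of these is a dilate of a lacunary sequence. The lack of a concrete lacunary example is pointed out by Larcher and Stockinger~\cite{LS}; see also~\cite[Section~3]{PS}.

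Our main result shows that for $a_n=\lfloor n^c\rfloor$ the answer depends on an arithmetic relation between the exponent and the base.

\begin{theorem}\label{thm:powers}
Let $c>1$ and $\xi_c=0.\lfloor1^c\rfloor\lfloor2^c\rfloor\lfloor3^c\rfloor\ldots$, written in base $b$.
\begin{enumerate}
\item If $b^{\ell/c}$ is rational for some positive integer $\ell$, then $\xi_c$ does not have Poissonian pair correlations in base $b$.
\item If $c<1+10^{-7}$ and $b^{\ell/c}$ is irrational for every positive integer $\ell$, then $\xi_c$ has Poissonian pair correlations in base $b$.
\end{enumerate}
\end{theorem}

By the Gelfond--Schneider theorem, $b^{\ell/c}$ is transcendental when $c$ is an algebraic irrational. This gives concrete examples, such as $c=1+10^{-8}\sqrt2$.

\begin{corollary}
Let $c$ be an algebraic number with $1<c<1+10^{-7}$. In every base, $\xi_c$ has Poissonian pair correlations if and only if $c$ is irrational.
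\end{corollary}

\begin{remark}\label{rem:poly}
The first part of Theorem~\ref{thm:powers} covers Besicovitch's number. Its proof also rules out the Davenport--Erd\H os number of any polynomial $A(x+\rho)^g+O(x^{g-2})$ of degree $g\geq2$ for which the denominator of the rational number $\rho$ is coprime to~$b$. We do not decide the remaining polynomials, nor the exponents $c\geq1+10^{-7}$ not covered by the first part. We have not tried to optimize the constant $10^{-7}$.
\end{remark}

For the primes we also consider a related notion due to Rudnick, see~\cite{ABM}.

\begin{definition}
Let $\lambda>0$. A real number is $\lambda$-Poisson generic in base $b$ if, for every $i\geq0$, the proportion of words of length $k$ that start at exactly $i$ of its first $\lfloor\lambda b^k\rfloor$ digit positions tends to $e^{-\lambda}\lambda^i/i!$ as $k\to\infty$.
\end{definition}

Peres and Weiss showed that almost all real numbers have this property, and Weiss showed that the Champernowne number is not $1$-Poisson generic, see~\cite{ABM}. The Copeland--Erd\H os number fails both tests. The size of the failure is governed by the small prime factors of the numbers $b^d-1$.

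\begin{theorem}\label{thm:primes}
Let $\xi$ be the concatenation of the primes in base $b$. For every $s>0$,
\[
0<\limsup_{N\to\infty}\frac{R_N(s)}{\log\log\log N}<\infty .
\]
Moreover, $\xi$ is not $\lambda$-Poisson generic in base $b$ for any $\lambda>0$.
\end{theorem}

Pirsic and Stockinger~\cite[Problem~1]{PS} asked whether the binary Champernowne number has weak Poissonian pair correlations, that is, whether there is $\beta\in(0,1)$ such that $C_N(sN^{-\beta})\sim2sN^{2-\beta}$ for all $s>0$. Our last result shows that every $\beta\in(0,1)$ works, in every base.

\begin{theorem}\label{thm:champ}
Let $\xi$ be the Champernowne number in base $b$. If $\sigma_N\to0$ and $N\sigma_N/\log N\to\infty$, then $C_N(\sigma_N)\sim2\sigma_NN^2$.
\end{theorem}

In all three proofs we compare a concatenation of distinct blocks with the periodic repetition of a single block. This replaces the points of the orbit by fractions with denominators $b^d-1$. That the Champernowne expansion is locally almost periodic is already used in~\cite{PS}.

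All implied constants may depend on $b$, and on $c$ and $s$ when these are present.

\section{Proof of Theorem~\ref{thm:powers}}

\subsection{The periodic model}

The tools in this subsection serve for the three theorems. Let $\xi=0.a_1a_2\ldots$. If $a_n$ has $d$ digits and $0\leq j<d$, we write $x(n,j)$ for the point of the orbit that starts after the first $j$ digits of~$a_n$. For any $d$-digit integer $a$ we define the \emph{model point}
\[
y(a,j)=\frac{b^ja}{b^d-1}\bmod 1 .
\]
It is the corresponding point in the orbit of $0.aaa\ldots$.

\begin{lemma}\label{lem:model}
If $a_n$ and $a_{n+1}$ both have $d$ digits, then
\[
\|x(n,j)-y(a_n,j)\|\leq(|a_{n+1}-a_n|+1)\,b^{j-2d}.
\]
\end{lemma}
\begin{proof}
We have $0.a_na_{n+1}\ldots=a_nb^{-d}+(a_{n+1}+t)b^{-2d}$ and
$0.a_na_n\ldots=a_nb^{-d}+(a_n+t')b^{-2d}$ with $t,t'\in[0,1]$. Subtract and multiply by $b^j$.
\end{proof}

Let $E$ be a finite family of points on the circle, with repetitions allowed, and let $M\geq1$. Cut $[0,1)$ into $\lceil M\rceil$ equal half-open arcs. We write $|E|_M$ for the Euclidean norm of the vector that counts the points of $E$ in each arc.

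\begin{fact}\label{fact:norm}
We have $|E\cup E'|_M\leq|E|_M+|E'|_M$. The number of pairs in $E\times E$ at distance at most $1/M$ is at least $|E|_M^2$. By the Cauchy--Schwarz inequality, the number of pairs in $E\times E'$ at distance at most $s/M$ is $O(|E|_M|E'|_M)$.
\end{fact}

We use three consequences of this fact without further comment. First, $|E|_{M'}\ll|E|_M$ whenever $M'\gg M$. Second, moving each point by $O(1/M)$ changes $|E|_M$ by a bounded factor. Third, adding $E'$ to $E$ changes the number of pairs at distance at most $s/M$ by $O(|E'|_M(|E|_M+|E'|_M))$.

\begin{lemma}[Selberg and Vaaler, see {\cite[Chapter 1]{Mont}}]\label{lem:selberg}
For every arc $J$ and every positive integer $H$ there are real trigonometric polynomials $\psi^-\leq1_J\leq\psi^+$ of degree at most $H$, bounded by an absolute constant, such that $\int_0^1|\psi^\pm-1_J|=1/(H+1)$. In particular, their coefficients have absolute value at most $|J|+1/(H+1)$.
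\end{lemma}

The next lemma counts pairs of model points when the integers carry a smooth weight.

\begin{lemma}\label{lem:smooth}
Fix $K\geq1$ and let $D>K$. For $D-K<d\leq D$ let $I_d$ be an interval of $d$-digit integers. Let $w$ be monotone on each $I_d$, with values in $[0,w_0]$, and put $W=\sum_d\sum_{a\in I_d}d\,w(a)$. If $0<\sigma<1/2$ and $H$ is an integer with $1/\sigma\leq H<b^{D-K}$, then
\[
\sum_{\|y(a,j)-y(a',j')\|\leq\sigma}w(a)w(a')
=2\sigma W^2+O_K\!\left(\frac{W^2}{H}+\sigma w_0^2\,b^{2D}D\right),
\]
where $a,a'$ range over $\bigcup_dI_d$ and $j,j'$ over all their admissible values.
\end{lemma}
\begin{proof}
Put $G_d(h)=\sum_{0\leq j<d}\sum_{a\in I_d}w(a)e(hy(a,j))$. By Lemma~\ref{lem:selberg}, the sum equals
\[
2\sigma W^2+O\Big(W^2/H+\sigma\sum_{0<|h|\leq H}\Big|\sum_dG_d(h)\Big|^2\Big).
\]
Fix $d$ and let $q=b^d-1$. Since $H<q$, it suffices to show that $\sum_{h=1}^{q-1}|G_d(h)|^2\ll w_0^2q^2d$.
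Write $\langle z\rangle$ for the distance from $z$ to the nearest multiple of $q$. Partial summation gives $G_d(h)\ll w_0q\sum_j1/\langle b^jh\rangle$. Since $b^d\equiv1\pmod q$,
\[
\sum_{h=1}^{q-1}|G_d(h)|^2\ll w_0^2q^2d\sum_{l=0}^{d-1}F_l,
\qquad F_l=\sum_{z=1}^{q-1}\frac1{\langle z\rangle\langle b^lz\rangle}.
\]
We have $F_0\ll1$ and $F_l=F_{d-l}$. Let $1\leq l\leq d/2$. If $z\neq0$ and $|z|,|z'|<b^l/2$, then
$0<|b^lz-z'|<(b^{2l}+b^l)/2\leq q$, so $z'\not\equiv b^lz\pmod q$.
Hence in each term of $F_l$ one of the two factors in the denominator is at least $b^l/2$. The Cauchy--Schwarz inequality gives $F_l\ll b^{-l/2}$, and so $\sum_lF_l\ll1$.
\end{proof}

\subsection{Two examples}

In base $10$ the first six-digit primes are $100003$ and $100019$. The point that starts after the first digit of $100003$ is $0.00003100019\ldots$, and its model point is $31/999999=0.000031000031\ldots$. Every six-digit prime is coprime to $999999=3^3\cdot7\cdot11\cdot13\cdot37$. So the model points of these primes are confined to $466560$ of the $999999$ fractions with this denominator. This crowding is behind Theorem~\ref{thm:primes}.

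The obstruction in Theorem~\ref{thm:powers} is different. Take $b=2$ and $c=3/2$, so that $b^{3/c}=4$. Then the expansion of $\lfloor n^c\rfloor$ is a prefix of the expansion of $\lfloor(4n)^c\rfloor$. For $n=11$ these are $100100$ and $100100011$. Thus every block is written a second time, after a delay by a bounded factor.

\subsection{Repeated blocks}

\begin{lemma}\label{lem:repeat}
Let $c>1$ and let $a_n\asymp n^c$ be positive integers. Suppose there are integers $r'>r\geq1$, $r_0$ and $\ell\geq1$ such that
$|a_{r't+r_0}-b^\ell a_{rt}|\ll1+t^{c-2}$ for large $t$. Then there is $\kappa>0$ such that $0.a_1a_2\ldots$ satisfies $\liminf_NR_N(s)\geq\kappa$ for every $s>0$.
\end{lemma}
\begin{proof}
Let the $N$-th digit belong to $a_n$, so that $N\asymp n\log n$, and let $\mu=\min(c-1,1)/2$. Consider the integers $t$ and $k$ with
\[
n/(3r')\leq t\leq n/(2r'),\qquad n^{c-\mu}\leq b^k\leq n^{c-\mu/2}.
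\]
There are $\gg N$ such pairs, with a constant independent of $s$. The point that starts with the last $k$ digits of $a_{rt}$ is $a_{rt}b^{-k}+O(b^{-k})$ modulo~$1$. The point that starts with the last $k+\ell$ digits of $a_{r't+r_0}$ is $a_{r't+r_0}b^{-k-\ell}+O(b^{-k})$ modulo~$1$. For large $N$ these are two different terms among the first $N$ points. Their distance is $\ll(1+n^{c-2})n^{\mu-c}\ll n^{-1-\mu}=o(1/N)$.
\end{proof}

If $b^{\ell/c}=r'/r$, then $(r't)^c=b^\ell(rt)^c$, and Lemma~\ref{lem:repeat} applies with $r_0=0$. Taking $s<\kappa/2$ proves the first part of Theorem~\ref{thm:powers}. For the polynomials in Remark~\ref{rem:poly}, choose $i\geq1$ such that $r_0=(b^i-1)\rho$ is an integer, and take $r=1$, $r'=b^i$, $c=g$ and $\ell=ig$.

\subsection{Averaging over shifts}

We now assume the hypotheses of the second part. Fix $K\geq1$ and $C\geq 1$, let $D\to\infty$, and put
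\[
\gamma=1/c,\quad\eta=1-\gamma<10^{-7},\quad\delta=10^{-3},\quad Y=b^D,\quad X=Y^\gamma,\quad L=Y^{1-\delta/2},\quad U=\lfloor Y^{4\eta}\rfloor.
\]
For $D-K<d\leq D$ let $I_d$ be an interval of $d$-digit integers, and let $1/C\leq\sigma XD\leq C$. Up to the end of the proof of Lemma~\ref{lem:count}, implied constants may depend on $K$ and $C$, and all estimates are uniform in $\sigma$ and in the intervals.

For $\tau\in[0,1)$ let $S_\tau=\{\lfloor(n+\tau)^c\rfloor:n\geq1\}$. As in the work of Piatetski-Shapiro~\cite{PSh}, we detect membership by a fractional part. For $a\asymp Y$,
\begin{equation}\label{eq:detect}
a\in S_\tau\iff\{\tau-a^\gamma\}<w(a),\qquad\text{where } w(a)=(a+1)^\gamma-a^\gamma\asymp Y^{-\eta}.
\end{equation}

An \emph{offset} is a pair $(d,j)$ with $D-K<d\leq D$ and $0\leq j<d$. Two offsets $(d,j)$ and $(d',j')$ are \emph{parallel} if $j-j'\in\{0,d-d'\}$. There are $O(D^2)$ pairs of offsets, and $O(D)$ of them are parallel. Fix two offsets, write $\theta=b^j/(b^d-1)$ and $\theta'=b^{j'}/(b^{d'}-1)$, and define
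\[
B(\sigma)=\{(a,a')\in I_d\times I_{d'}:\|a\theta-a'\theta'\|\leq\sigma\}.
\]
The points $a\theta$ with $a\in I_d$ are distinct multiples of $1/(b^d-1)$ modulo $1$, and likewise for $a'\theta'$. So each $a$, and each $a'$, occurs in $O(\sigma Y)=O(Y^\eta/D)$ pairs of $B(\sigma)$. Therefore
\begin{equation}\label{eq:size}
\#B(\sigma)\ll Y^{1+\eta}/D,\qquad\sum_{B(\sigma)}w(a)w(a')\ll X/D.
\end{equation}
Let $B^*(\sigma)$ consist of the pairs in $B(\sigma)$ in which $a$ and $a'$ are at distance more than $L$ from the endpoints of their intervals. If the two offsets are equal we also require $|a-a'|>L$.

We construct shifts that almost preserve $B(\sigma)$. For $1\leq t\leq D-K$ define $m\in[0,d)$ and $m'\in[0,d')$ by
\begin{equation}\label{eq:m}
m+j+t\equiv0\pmod d,\qquad m'+j'+t\equiv0\pmod{d'}.
\end{equation}
Both $b^m\theta$ and $b^{m'}\theta'$ are then congruent modulo $1$ to $b^{-t}+O(b^{-t}/Y)$. The maps $t\mapsto m$ and $t\mapsto m'$ are injective. Hence $0.085D+O(1)$ values of $t$ give $0.875D\leq m\leq0.96D$, while at most $0.08D+O(1)$ values have $t<0.04D$ or $m'>0.96D$. So we can choose $t$ for which the vector $(p,p')=(b^m,b^{m'})$ satisfies
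\[
Y^{0.875}\leq p\leq Y^{0.96},\qquad p'\leq Y^{0.96},\qquad\|p\theta-p'\theta'\|\ll Y^{-1.04}.
\]
Choose $(\tilde p,\tilde p')$ in the same way, with the roles of the two coordinates exchanged. Put $T=\lfloor Y^{0.03}\rfloor$ and let $V$ be the family of the $T^2$ vectors $t_1(p,p')+t_2(\tilde p,\tilde p')$ with $1\leq t_1,t_2\leq T$. Every $(v,v')\in V$ satisfies
\begin{equation}\label{eq:shift}
0<v,v'\leq2Y^{0.99},\qquad\|v\theta-v'\theta'\|\leq1/Y.
\end{equation}

We show that the fractional parts in~\eqref{eq:detect} become independent under these shifts, with one exception. We use the following estimate.

\begin{lemma}[Heath-Brown {\cite[Theorem 1]{HB}}]\label{lem:HB}
Let $k\geq3$, and let $g$ be a smooth real function on $[0,T]$ with $0<\lambda\leq|g^{(k)}|\leq A\lambda$. For every $\varepsilon>0$,
\[
\sum_{1\leq t\leq T}e(g(t))\ll_{A,k,\varepsilon}T^{1+\varepsilon}\Big(\lambda^{\frac1{k(k-1)}}+T^{-\frac1{k(k-1)}}+(T^k\lambda)^{-\frac2{k^2(k-1)}}\Big).
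\]
\end{lemma}

A \emph{frequency} is a pair of integers $(u,u')\neq(0,0)$ with $|u|,|u'|\leq U$. We call it \emph{resonant} if the two offsets are parallel, $d\neq d'$, and
\[
|u+u'b^{(d'-d)\gamma}|<Y^{-\delta/2}.
\]
For large $D$, both coordinates of a resonant frequency are nonzero.

\begin{lemma}\label{lem:cancel}
If $(a,a')\in B^*(\sigma)$ and the frequency $(u,u')$ is not resonant, then
\[
\frac1{T^2}\sum_{(v,v')\in V}e\big(u(a+v)^\gamma+u'(a'+v')^\gamma\big)\ll Y^{-30\eta}.
\]
\end{lemma}
\begin{proof}
Suppose that $u\neq0$. If $u=0$, we exchange the two coordinates and the two generators of $V$, and we are in the case $u'=0$ below. Fix $t_2$ and put $(z,z')=(a,a')+t_2(\tilde p,\tilde p')$. We estimate the sum over $t_1$, whose phase is
\[
g(t)=u(z+tp)^\gamma+u'(z'+tp')^\gamma.
\]
Let $P=p/z$ and $P'=p'/z'$. Up to a nonzero factor that depends only on $k$ and $\gamma$, the derivative $g^{(k)}(0)$ equals
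\[
G_k=uz^\gamma P^k+u'z'^\gamma P'^k.
\]
Let $Q=P$ if $u'=0$, and $Q=\max(P,P')$ otherwise. Then $Q=Y^{-\alpha}$ with $0.0399\leq\alpha\leq0.1252$, and $TQ\ll Y^{-0.01}$. Let $r$ be the least integer with $r\alpha\geq1.01$, so that $9\leq r\leq26$. We claim that
\begin{equation}\label{eq:deriv}
|G_k|\gg Y^{\gamma-\delta}Q^k\qquad\text{for some }k\in\{r,r+1\}.
\end{equation}

This is clear if $u'=0$. If $u'\neq0$ and $|P-P'|\geq Y^{-\delta}Q$, it follows from one of the identities
\[
G_{r+1}-P'G_r=uz^\gamma P^r(P-P'),\qquad G_{r+1}-PG_r=u'z'^\gamma P'^r(P'-P).
\]
In the remaining case $z'=b^{m'-m}z+O(Y^{1-\delta})$. Since $z$ is at distance $\gg L$ from $b^{d-1}$ and from $b^d$, this forces $m'-m=d'-d$. In~\eqref{eq:m} the two sums are $d$ or $2d$, and $d'$ or $2d'$. Subtracting them gives $j-j'\in\{0,d-d',d,-d'\}$. The last two values are impossible, so the offsets are parallel. They are not equal, because for equal offsets $|z-z'|\gg L$. Hence $d\neq d'$, and
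\[
G_r=z^\gamma P^r\big(u+u'b^{(d'-d)\gamma}+O(UY^{-\delta})\big).
\]
As the frequency is not resonant, \eqref{eq:deriv} follows.

Take $k$ as in~\eqref{eq:deriv}. On $[0,T]$ the derivative $g^{(k)}$ varies by $O(UY^\gamma Q^k\,TQ)=o(|G_k|)$. So Lemma~\ref{lem:HB} applies with $\lambda\asymp|G_k|$. We have $\lambda\ll UYQ^k\leq Y^{-0.009}$. Also
\[
k(\alpha-0.03)\leq(1.01+2\alpha)(1-0.03/\alpha)<0.96,
\]
so $T^k\lambda\gg Y^{\gamma-\delta-0.96}\geq Y^{0.03}$. Since $k\leq27$, each of the three terms in Lemma~\ref{lem:HB} is $O(Y^{-3.1\cdot10^{-6}})$. This proves the lemma, because $30\eta<3\cdot10^{-6}$.
\end{proof}

We define the number of close pairs and its averaged version,
\begin{align*}
Z(\sigma,\tau,\tau')&=\#\big(B(\sigma)\cap(S_\tau\times S_{\tau'})\big),\\
Z^*(\sigma,\tau,\tau')&=\frac1{T^2}\sum_{(v,v')\in V}\#\{(a,a')\in B^*(\sigma):a+v\in S_\tau,\ a'+v'\in S_{\tau'}\}.
\end{align*}
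Only $O(LY^\eta)=O(Y^{1-3\eta})$ pairs of $B(\sigma)$ have a coordinate within $2L$ of an endpoint. So for distinct offsets, \eqref{eq:shift} gives
\begin{equation}\label{eq:sandwich}
Z^*(\sigma-1/Y,\tau,\tau')\leq Z(\sigma,\tau,\tau')\leq Z^*(\sigma+1/Y,\tau,\tau')+O(Y^{1-3\eta}).
\end{equation}
For equal offsets the upper bound holds for the part of $Z$ with $|a-a'|>2L$.

\begin{lemma}\label{lem:average}
There are numbers $\kappa_{u,u'}$, independent of $\tau$ and $\tau'$, such that
\[
Z^*(\sigma,\tau,\tau')=\sum_{B^*(\sigma)}w(a)w(a')+\sum_{(u,u')\ \mathrm{resonant}}\kappa_{u,u'}\,e(u\tau+u'\tau')+O(Y^{1-3\eta}).
\]
\end{lemma}
\begin{proof}
Fix $(a,a')\in B^*(\sigma)$. By~\eqref{eq:shift} we have $w(a)-1/U\leq w(a+v)\leq w(a)$. So \eqref{eq:detect} and Lemma~\ref{lem:selberg} give bounded polynomials $\psi^\pm$ of degree at most $U$, with mean $w(a)+O(1/U)$ and independent of $v$ and $\tau$, such that
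\[
\psi^-(\tau-(a+v)^\gamma)\leq1_{S_\tau}(a+v)\leq\psi^+(\tau-(a+v)^\gamma).
\]
The frequencies $(u,0)$ are not resonant. By Lemma~\ref{lem:cancel}, the difference of the two outer terms therefore has average $O(1/U)$ over $V$. The same holds in the second coordinate. So we may replace both indicators by their majorants, with an error $O(1/U)$ in the average of their product.

Now expand the product of the majorants. The constant term is $w(a)w(a')+O(1/U)$. The frequencies that are not resonant contribute $O(U^2Y^{-30\eta})=O(1/U)$. Each resonant frequency contributes a multiple of $e(u\tau+u'\tau')$. Summing over $(a,a')$ and using~\eqref{eq:size} completes the proof.
\end{proof}

\subsection{Counting the pairs}

We first deal with parallel offsets. The auxiliary sets $S_\tau$ with $\tau\neq0$ are what allows us to use irrationality alone, with no Diophantine condition.

\begin{lemma}\label{lem:equal}
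Fix $R\geq1$. Suppose that the offsets are equal, and that $\tau=\tau'$ or $\|\tau-\tau'\|\geq1/(2R)$. Then $Z(\sigma,\tau,\tau')$ counts $O_R(X/D)$ pairs with $a\neq a'$. If $\tau\neq\tau'$ and $D$ is large, it counts no pairs with $a=a'$.
\end{lemma}
\begin{proof}
There are no resonant frequencies. So by~\eqref{eq:sandwich}, Lemma~\ref{lem:average} and~\eqref{eq:size}, there are $O(X/D)$ pairs with $|a-a'|>2L$.

For the other pairs write $a=\lfloor z^c\rfloor$ and $a'=\lfloor(z+t)^c\rfloor$, with $z\in\Z+\tau$, $z\asymp X$ and $t\in\Z+\tau'-\tau$. The case $t=0$ gives $\tau=\tau'$ and $a=a'$. By symmetry we may otherwise assume $t\geq1/(2R)$. Since $X^{c-1}=Y^\eta$, the difference $\Delta=a'-a$ satisfies $\Delta\asymp tY^\eta$ for large $D$. In particular it is positive, which proves the last assertion.

The condition $\|\Delta\theta\|\leq\sigma$ leaves $O(Y^\eta/D)$ values of $\Delta$, all at most $2L\leq X$. For each of them there are $O_R(\Delta Y^{-\eta})$ values of $t$. For fixed $\Delta$ and $t$ we need $|(z+t)^c-z^c-\Delta|\leq1$. The function $(z+t)^c-z^c$ has derivative $\asymp tX^{c-2}\asymp\Delta/X$, so there are $O(X/\Delta)$ values of $z$. The product of the three bounds is $O_R(X/D)$.
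\end{proof}

\begin{lemma}\label{lem:parallel}
If the offsets are parallel and $d\neq d'$, then $Z(\sigma,0,0)=o(X)$, uniformly in the offsets.
\end{lemma}
\begin{proof}
If there are no resonant frequencies, then $Z(\sigma,0,0)\ll X/D$ as in the previous proof. Suppose there are some. The determinant of any two of them has absolute value at most $2UY^{-\delta/2}<1$. Hence they are all integer multiples of one resonant frequency $(u_0,u_0')$. The finitely many possible numbers $b^{(d'-d)\gamma}$ are irrational, so $|u_0|\to\infty$ as $D\to\infty$.

Fix $R\geq1$. For large $D$ we can choose multiples $\tau_1,\ldots,\tau_R\in[0,1)$ of $1/u_0$ at mutual distance at least $1/(2R)$ on the circle. The resonant sum in Lemma~\ref{lem:average} has the same value at $(\tau_i,0)$ as at $(0,0)$. Using both sides of~\eqref{eq:sandwich}, we get
\[
Z(\sigma,0,0)\leq Z(2\sigma,\tau_i,0)+O(Y^{1-3\eta})\qquad(1\leq i\leq R).
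\]
Let $E$ be the family of the points $a\theta$ with $a\in I_d\cap(S_{\tau_1}\cup\dots\cup S_{\tau_R})$, and let $E'$ be the family of the points $a'\theta'$ with $a'\in I_{d'}\cap S_0$. By Lemma~\ref{lem:equal}, the sets $I_d\cap S_{\tau_i}$ are disjoint and
\[
|E|_{1/\sigma}^2\ll RX+O_R(X/D),\qquad|E'|_{1/\sigma}^2\ll X.
\]
Summing over $i$ and applying Fact~\ref{fact:norm},
\[
Z(\sigma,0,0)\ll R^{-1}|E|_{1/\sigma}|E'|_{1/\sigma}+Y^{1-3\eta}\ll R^{-1/2}X+o(X).
\]
The implied constant does not depend on $R$, and $R$ is arbitrary.
\end{proof}

Let $a_n=\lfloor n^c\rfloor$, and consider all the indices $(n,j)$ with $a_n\in\bigcup_dI_d$. Let $W$ be their number, so that $W\ll XD$.

\begin{lemma}\label{lem:count}
The number of ordered pairs of distinct such indices with $\|x(n,j)-x(n',j')\|\leq\sigma$ is $2\sigma W^2+o(XD)$.
\end{lemma}
\begin{proof}
We first prove this for the model points $y(a_n,j)$. By Lemmas~\ref{lem:equal} and~\ref{lem:parallel}, the $O(D)$ parallel pairs of offsets contribute $o(XD)$. For any other pair of offsets, \eqref{eq:sandwich} and Lemma~\ref{lem:average} place $Z(\sigma,0,0)$ between the two sums
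\[
\sum_{B(\sigma\pm1/Y)}w(a)w(a')+O(Y^{1-3\eta}).
\]
Add these over the pairs of offsets. By~\eqref{eq:size}, including the parallel pairs in the weighted sums adds only $O(X)$. The complete weighted sums are evaluated by Lemma~\ref{lem:smooth}, with $w_0\ll Y^{-\eta}$ and $H=\lceil D/\sigma\rceil$, and the error there is $O(X)$. Finally, $\sum_{a\in I_d}w(a)=\#(I_d\cap S_0)+O(1)$ by telescoping, and $1/Y=o(\sigma)$. This gives the count for the model points. In particular, their family has norm $|\cdot|_{1/\sigma}\ll(XD)^{1/2}$.

We pass to the true points. Let $J=\lceil\log_b(D\log D)\rceil$. The last term $a_n$ of each length accounts for $O(D)$ indices in all, which we may discard. For the others, $a_{n+1}-a_n\asymp Y^\eta$. If $j\leq d-J$, Lemma~\ref{lem:model} gives
\[
\|x(n,j)-y(a_n,j)\|\ll\frac1{XD\log D}=o(\sigma).
\]
Now fix an offset with $j>d-J$. Multiplication by $b^{d-j}$ sends $x(n,j)$ to $a_{n+1}b^{-d}+O(b^{-d})$, and it sends $y(a_n,j)$ to $a_n/(b^d-1)$. In both cases the images are $\gg1/X$ apart on the circle. So each point has $O(1+b^J\sigma X)=O(\log D)$ points of its own family within distance $\sigma$. Summing norms over these $O(J)$ offsets, both the true and the model points with $j>d-J$ have norm $O(J(X\log D)^{1/2})=o((XD)^{1/2})$. By Fact~\ref{fact:norm} they affect the counts by $o(XD)$. The lemma follows from the count for the model points at distances $\sigma(1\pm o(1))$.
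\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:powers}]
Let $E_d$ be the family of all points $x(n,j)$ for which $a_n$ has $d$ digits. Lemma~\ref{lem:count} with $K=1$ shows that
\begin{equation}\label{eq:block}
|E_d|_M^2\ll db^{\gamma d}\qquad\text{whenever }M\gg db^{\gamma d}.
\end{equation}
Let the $N$-th digit of $\xi_c$ belong to $a_{n_0}$, and let $a_{n_0}$ have $D$ digits. Then $N\asymp XD$. Fix $K$. Split the first $N$ points into the family $E$ of those that come from terms $a_n$ with $n<n_0$ and more than $D-K$ digits, and the family $E'$ of the rest. By~\eqref{eq:block},
\[
\#E'\ll b^{-\gamma K}N+D,\qquad|E'|_N\ll b^{-\gamma K/2}N^{1/2}+D,
\]
with constants independent of $K$. By Lemma~\ref{lem:count}, the family $E$ has $2s(\#E)^2/N+o(N)$ ordered pairs of distinct indices at distance at most $s/N$. The case $s=1$ gives $|E|_N^2\leq(3+o(1))N$. Fact~\ref{fact:norm} now yields
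\[
\limsup_{N\to\infty}|R_N(s)-2s|\ll b^{-\gamma K/2}.
\]
Since $K$ is arbitrary, $R_N(s)\to2s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:primes}}

In this section $a_n$ is the $n$-th prime and $\varphi$ is Euler's function. We need a standard sieve bound.

\begin{lemma}[see {\cite[Theorem 2.3]{HR}}]\label{lem:sieve}
Let $k,h,h'$ be positive integers with $F=k|kh-h'|\neq0$, and let $Z\geq2$. The number of integers $0\leq z\leq Z$ such that $z+h$ and $kz+h'$ are both prime is $O\big(\frac F{\varphi(F)}\frac Z{\log^2Z}\big)$, with an absolute constant.
\end{lemma}

For $b=2$ the next lemma is due to Erd\H os~\cite{Erd}. We include a proof for every base.

\begin{lemma}\label{lem:mersenne}
Let $q=b^d-1$ with $d$ large. Then $q/\varphi(q)\ll\log\log d$. If $d=\operatorname{lcm}(1,\ldots,y)$ for some integer $y$, then also $q/\varphi(q)\gg\log\log d$.
\end{lemma}
\begin{proof}
If $d=\operatorname{lcm}(1,\ldots,y)$, then $\log d\asymp y$, and every prime $p\leq y$ that does not divide $b$ divides~$q$. The lower bound follows from Mertens' theorem.

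For the upper bound put $y=\log d$. By Mertens' theorem it suffices to show that the sum of $1/p$ over the primes $p\mid q$ with $p>y^4$ is bounded. The order $m$ of $b$ modulo such a prime divides $\gcd(p-1,d)$. There are $O(m)$ primes with a given order $m$, so the primes with $p>m^3$ contribute $O(\sum_mm^{-2})$. The others satisfy $\log\gcd(p-1,d)\geq\frac13\log p$.

Let $\Lambda$ be the von Mangoldt function. Splitting at $m=y$ gives $\sum_{m\mid d}\Lambda(m)/m\ll\log y$. For $x\geq y^4$ we use the Brun--Titchmarsh inequality when $m\leq\sqrt x$, and the trivial bound otherwise:
\[
\sum_{p\leq x}\log\gcd(p-1,d)=\sum_{m\mid d}\Lambda(m)\,\pi(x;m,1)\ll\frac{x\log y}{\log x}+y\sqrt x\ll\frac{x\log y}{\log x}.
\]
So the remaining primes in $(x/2,x]$ contribute $O(\log y/\log^2x)$. The sum of this over the powers of two $x\geq y^4$ is bounded.
\end{proof}

Let $d$ be large, let $q=b^d-1$, and let $E_d$ be the family of points $x(n,j)$ for which $a_n$ has $d$ digits. There are $\asymp b^d/d$ such primes, so $\#E_d\asymp b^d$. Call $x(n,j)$ \emph{regular} if $a_{n+1}$ also has $d$ digits and $a_{n+1}-a_n+1\leq b^{d-j}/d$. By Lemma~\ref{lem:model}, a regular point is within $1/(db^d)$ of its model point.

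\begin{lemma}\label{lem:irregular}
The family $E_d'$ of irregular points satisfies $\#E_d'=o(b^d)$ and $|E_d'|_{b^d}^2=o(b^d)$.
\end{lemma}
\begin{proof}
Fix $j$ and put $i=d-j$. The gaps between consecutive $d$-digit primes add up to less than $b^d$. So the number $\nu_i$ of irregular points with this $j$ satisfies $\nu_i\ll\min(b^d/d,\ db^{d-i})$. Hence
\[
\sum_i\nu_i\ll\frac{b^d\log d}d,\qquad\sum_i\nu_i^{1/2}\ll\Big(\frac{b^d}d\Big)^{1/2}\log d.
\]
It remains to see that, for fixed $j$, at most three of the points $x(n,j)$ have the same first $d$ digits. Leave aside the last $d$-digit prime. For the others, these digits give the last $i$ digits of $a_n$ and the first $j$ digits of $a_{n+1}$. They locate $a_{n+1}$ in an interval of $b^i$ integers. Either $a_n$ is in the same interval, where its last $i$ digits determine it, or it is the last prime before that interval. The triangle inequality now gives $|E_d'|_{b^d}\ll\sum_i\nu_i^{1/2}$.
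\end{proof}

\begin{lemma}\label{lem:primeblock}
We have $|E_d|_{b^d}^2\ll b^d\log\log d$.
\end{lemma}
\begin{proof}
The model points are multiples of $1/q$. By Lemma~\ref{lem:irregular}, it suffices to bound the number of coincidences $y(p,j)=y(p',j')$ among $d$-digit primes. This number is $d\sum_{l=0}^{d-1}\Pi_l$, where $\Pi_l$ counts the pairs of $d$-digit primes with $p'\equiv b^lp\pmod q$. We have $\Pi_0\ll b^d/d$ and $\Pi_l=\Pi_{d-l}$.

Let $1\leq l\leq d/2$, and write $p=Ab^{d-l}+z$ with $1\leq A<b^l$ and $0\leq z<b^{d-l}$. Then $p'=b^lz+A$. For fixed $A$, Lemma~\ref{lem:sieve} applies with $F=b^lAq$. Thus
\[
\Pi_l\ll\frac q{\varphi(q)}\,\frac{b^{d-l}}{d^2}\sum_{A<b^l}\frac A{\varphi(A)}\ll\frac q{\varphi(q)}\,\frac{b^d}{d^2},
\]
and Lemma~\ref{lem:mersenne} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
If the $N$-th digit belongs to a $D$-digit prime, then $N\asymp b^D$. By Fact~\ref{fact:norm} and Lemma~\ref{lem:primeblock},
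\[
NR_N(s)\ll\Big(\sum_{d\leq D}|E_d|_N\Big)^2\ll b^D\log\log D.
\]
This is the upper bound.

For the rest of the proof let $d$ run through the numbers $\operatorname{lcm}(1,\ldots,y)$. At most one $d$-digit prime divides $q$. The model points of the other primes are reduced fractions with denominator~$q$. By Lemma~\ref{lem:irregular}, there is a subfamily $F_d$ of $E_d$ with $\gg b^d$ points, each within $1/(db^d)$ of one of these $\varphi(q)$ fractions.

Let $N$ be the position where the $d$-digit primes end. For large $d$, two points of $F_d$ that are near the same fraction are at distance at most $s/N$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mersenne},
\[
R_N(s)\geq\frac1N\Big(\frac{(\#F_d)^2}{\varphi(q)}-\#F_d\Big)\gg\log\log d\gg\log\log\log N.
\]

Finally, suppose that $\xi$ is $\lambda$-Poisson generic. We use the following counting step from Weiss's proof that Poisson genericity implies normality, in the form given in~\cite[proof of Theorem~2]{BSH}. Among the first $\lfloor\lambda b^k\rfloor$ positions, those whose word of length $k$ starts at more than $i_0$ of these positions number
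\[
b^k\Big(\lambda-\sum_{i\leq i_0}i\,e^{-\lambda}\frac{\lambda^i}{i!}+o(1)\Big).
\]
The sum tends to $\lambda$ as $i_0\to\infty$. So any set of $o(b^k)$ words accounts for only $o(b^k)$ positions. Take $k=d+k_0$, with the constant $k_0$ so large that all $d$-digit primes lie within the first $\lfloor\lambda b^k\rfloor$ digits. For large $d$, the first $k$ digits of the points of $F_d$ form at most $2\varphi(q)=o(b^k)$ different words. But $\#F_d\gg_\lambda b^k$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:champ}}

Here $a_n=n$, so Lemma~\ref{lem:smooth} applies directly to the model points.

\begin{proof}[Proof of Theorem~\ref{thm:champ}]
Let the $N$-th digit belong to the $D$-digit integer $n_0$, so that $N\asymp Db^D$. Write $\sigma=\sigma_N$ and $M=1/\sigma$. By hypothesis, $M=o(b^D)$.

Let $E_d$ be the family of points that come from $d$-digit integers. By Lemma~\ref{lem:model}, all but $d$ of them are within $2b^{-d}$ of their model points. Each multiple of $1/(b^d-1)$ occurs at most $d$ times among these model points. So an arc of length at most $1/M$ contains $O(d(b^d/M+1))$ points of $E_d$. Therefore, for $d\leq D$,
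\[
|E_d|_M^2\ll d^2b^d(b^d/M+1)\ll b^{d-D}\sigma N^2.
\]

Fix $K$. Split the first $N$ points into the family $E$ of those that come from integers $n<n_0$ with more than $D-K$ digits, and the family $E'$ of the rest. With constants independent of $K$,
\[
|E|_M\ll\sigma^{1/2}N,\qquad|E'|_M\ll b^{-K/2}\sigma^{1/2}N+D,\qquad\#E'\ll b^{-K}N+D.
\]
All but $O_K(D)$ points of $E$ are within $o(\sigma)$ of their model points. Apply Lemma~\ref{lem:smooth} at distances $\sigma(1\pm o(1))$, with $w=1$ and $H=\lfloor(Mb^D)^{1/2}\rfloor$. It shows that $E\times E$ contains $2\sigma(\#E)^2+o(\sigma N^2)$ pairs at distance at most $\sigma$. The pairs with equal indices number at most $N=o(\sigma N^2)$. By Fact~\ref{fact:norm},
\[
\limsup_{N\to\infty}\Big|\frac{C_N(\sigma)}{\sigma N^2}-2\Big|\ll b^{-K/2}.
\]
Letting $K\to\infty$ completes the proof.
\end{proof}

\end{document}
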